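\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\half}{\tfrac12}
\newcommand{\wb}{\succcurlyeq}

\title{Completing the Dominance Argument Against Incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarsney, Lederman, and Spears have shown that Negative Dominance and a weak \emph{ex ante} Pareto principle exclude incomparability between outcomes, provided that the incomparability persists whatever happens to the rest of the population. This article removes the proviso. Given transitivity, a weak form of stochastic dominance, a weak impartiality condition, and the insensitivity of incomparability to small changes, the two principles imply that all finite-population outcomes are comparable, and that lotteries with rational probabilities are ranked by expected total value. None of the premises can be omitted. For impartial rankings, the premises force completeness on all finite lotteries exactly when no two differences in value stand in an irrational ratio.
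\end{abstract}

\noindent\textit{Keywords} population ethics, incompleteness, parity, Negative Dominance, separability, non-identity

\section{Introduction}
\label{s:intro}

Suppose that one future for a country has more total welfare than another, but lower average welfare. Someone who cares about both totals and averages may think that neither future is better, that they are not equally good, and that a small improvement to one would leave matters as they were. The two futures would then be incomparable.

\citet{tls}, henceforth TLS, have developed the opaque sweetening puzzle of \citet{hare} into an argument against such views. It rests on \emph{Negative Dominance}, which requires a better lottery to have some outcome that beats some outcome of the worse lottery, and \emph{Personal Good}, which counts a lottery as better if it improves someone's prospects and leaves everyone else's at least as good. Their Proposition 3 shows that these principles, with a premise about small improvements, exclude \emph{strong} incomparability. This is incomparability between two ways for a group to fare that persists however everyone else fares. Their Proposition 4 shows that if all outcomes are comparable then, given further premises, so are all lotteries with rational probabilities.

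There is a gap between these results, since a ranking can be incomplete without containing any strong incomparability. The view that one outcome is at least as good as another when it is at least as high in both total and average welfare is an example: a sufficiently well or badly off bystander will always bring the average into agreement with the total. TLS observe that their proof needs less than strong incomparability, and they know of no plausible ranking that escapes it. But they do not prove that every incomplete ranking is caught.

This paper closes the gap. The idea can be seen in a case with four people. Suppose that the outcome in which a lone person has life $a^+$ is better than the one in which she has life $a$, while the outcome in which she has life $b$ is neither better nor worse than either. Consider the following lotteries, each settled by a fair coin.

\begin{table}[!htb]
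\centering
\begin{tabular}{lcc}
\toprule
 & Heads & Tails\\
\midrule
\textsc{Lottery 1} & $(a^+,a,a,a)$ & $(b,b,b,b)$\\
\textsc{Lottery 2} & $(a,a,b,b)$ & $(b,b,a,a)$\\
\midrule
\textsc{Lottery 3} & $(a^+,a^+,b,b)$ & $(b,b,a^+,a^+)$\\
\textsc{Lottery 4} & $(a,a^+,a^+,a^+)$ & $(b,b,b,b)$\\
\bottomrule
\end{tabular}
\end{table}

Lottery 1 is better than Lottery 2, since it improves the first person's prospects and changes no one else's. Lottery 3 is better than Lottery 4 for the same reason. Negative Dominance demands a pair of outcomes to support each verdict, and we will see that $(b,b,b,b)$ cannot figure in either pair. So, ignoring who has which life, $(a^+,a,a,a)$ is better than $(a,a,b,b)$, and $(a^+,a^+,b,b)$ is better than $(a,a^+,a^+,a^+)$. But the two winners together contain exactly the same eight lives as the two losers. We will see that this is impossible too.

The main result, Proposition \ref{p:main}, makes this reasoning general. It derives the completeness of outcomes, and of lotteries with rational probabilities, from premises that TLS already use, with no assumption that incomparability is strong or is transmitted from lives to outcomes. Three of these premises (transitivity, stochastic dominance, and a kind of impartiality) enter their argument only at the stage of lotteries, whereas I need them for outcomes as well. This cannot be avoided: I show that the result fails without any one of them.

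The closest other work is \citet{lederman}, who introduces Negative Dominance and shows that it conflicts with Independence for certain incomplete rankings of multidimensional outcomes; see also \citet{manzini}. The main result here assumes neither Independence nor any structure on the set of lives. Recombining groups across the sides of a coin is TLS's device. The derivation of additive value from principles about individual prospects belongs to a tradition that includes \citet{mmt}, \citet{thomas}, and \citet{gsz}.

\S\S\ref{s:dominance}--\ref{s:auxiliary} state the premises. \S\ref{s:outcomes} gives the central argument, and \S\ref{s:people} extends it to views on which it matters who exists. \S\ref{s:lotteries} proves the main result and settles what happens when probabilities are irrational. \S\ref{s:objections} shows that each premise is needed, and what survives without the two most contestable ones. \S\ref{s:conclusion} concludes.

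\section{Dominance}
\label{s:dominance}

I adopt TLS's framework. There is a countably infinite set of possible individuals and a set of lives, one of which, $\Omega$, is nonexistence. An \emph{outcome} assigns a life to each individual, and assigns $\Omega$ to all but finitely many. Those who exist are its \emph{population}. A \emph{lottery} is a finitely supported probability distribution over outcomes, and is \emph{rational} if its probabilities are. All such outcomes and lotteries are in the domain (TLS's Richness), and each outcome is identified with the lottery that makes it certain.

The reflexive relation $\wb$ on lotteries means ``at least as impersonally good as''. Its strict and symmetric parts are $\succ$ and $\sim$. Two lotteries are \emph{incomparable} if neither is at least as good as the other, and a ranking is \emph{complete} if there are no such pairs.

Two outcomes are \emph{disjoint} if their populations are. In that case $x\oplus y$ is the outcome in which both populations exist, with the same lives as before. The outcome in which no one exists is $\varnothing$. The \emph{distribution} of an outcome is the multiset of lives led by its population, and outcomes with the same distribution are \emph{copies}. An individual's \emph{personal lottery} is her probability distribution over lives. I write $L\equiv L'$ when everyone has the same personal lottery in $L$ as in $L'$.

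The following four principles will be called the \emph{basic principles}.

\begin{description}
\item[Negative Dominance] If $L\succ L'$, then $x\succ y$ for some possible outcome $x$ of $L$ and some possible outcome $y$ of $L'$.
\item[Anteriority] If $L\equiv L'$, then $L\sim L'$.
\item[Monotonicity] For outcomes $x,y$, any lottery $L$, and $0<\alpha\le1$: if $x\succ y$, then $\alpha x+(1-\alpha)L\succ\alpha y+(1-\alpha)L$; and likewise for $\sim$.
\item[Transitivity] The relation $\wb$ is transitive.
\end{description}

Anteriority, whose name is from \citet{mmt}, and Monotonicity are weakenings of two of TLS's principles. Given a preorder of lives by personal value, say that one personal lottery \emph{dominates} another if, for each life $l$, it gives at least as high a chance of a life at least as good as $l$. It dominates \emph{strictly} if some such chance is higher. \emph{Personal Good} applies when no one's chance of existing differs between $L$ and $L'$. It says that $L\wb L'$ if everyone's personal lottery in $L$ dominates hers in $L'$, and that $L\succ L'$ if in addition someone's dominates strictly. This implies Anteriority. \emph{Stochastic Dominance} says that $L\wb L'$ if $L$ dominates $L'$ in the corresponding sense for outcomes, and that $L\succ L'$ if it dominates strictly. Given Transitivity, this implies Monotonicity.

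One consequence of the basic principles will be used repeatedly.

\begin{lemma}\label{l:half}
Given the basic principles, if $x\oplus x'\succ y\oplus y'$, then one of $x,x'$ is better than one of $y,y'$.
\end{lemma}

\begin{proof}
By Monotonicity,
\[
\half x+\half x'\equiv\half(x\oplus x')+\half\varnothing\succ\half(y\oplus y')+\half\varnothing\equiv\half y+\half y'.
\]
Now apply Anteriority, Transitivity, and Negative Dominance.
\end{proof}

\section{Impartiality and small changes}
\label{s:auxiliary}

We need a premise to prevent particular individuals from having a special status. Either of the following will do.

\begin{description}
\item[Relocation] For any outcome $x$ and any finite set of individuals, there is an outcome equally as good as $x$ in which none of those individuals exists.
\item[Invariance] For any outcomes $x,y$ and any permutation $\pi$ of finitely many individuals, $x\wb y$ if and only if $\pi x\wb\pi y$.
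\end{description}

Relocation follows from TLS's Substitution, according to which any sufficiently large group can realize an outcome equally as good as a given one. Someone who thinks that outcomes with different populations are always incomparable will reject it. But she can accept Invariance, which says only that renaming people in \emph{both} outcomes does not affect the comparison. Given Transitivity, both premises follow from \emph{Anonymity}, the claim that copies are equally good.

Invariance and Transitivity imply what TLS call \emph{Weak Anonymity}: no outcome is better than a copy of itself. For if $x\succ\pi x$, where $\pi$ moves finitely many individuals, then $x\succ\pi x\succ\pi^2x\succ\cdots\succ x$.

The last premise expresses the usual ground for distinguishing incomparability from equality \citep{chang}.

\begin{description}
\item[Insensitivity] If two outcomes are incomparable, then one of them has a variant with the same population that is better or worse than it, and yet neither better nor worse than the other.
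\end{description}

TLS's Small Improvements says that when an outcome is incomparable with two others, someone's life in it can be improved or worsened so as to preserve both incomparabilities. Given Personal Good, Insensitivity follows by letting the two others coincide.\footnote{I read the improvement or worsening as leaving fixed who exists. TLS's proofs require this reading, since otherwise Personal Good would not apply.}

\section{Incomparable outcomes}
\label{s:outcomes}

The first result does not use Insensitivity. It says that no outcome can be incomparable with each of two outcomes, one of which is better than the other.

\begin{proposition}\label{p:reloc}
Given the basic principles and Relocation, if $x\succ y$, then every outcome $z$ satisfies $x\succ z$ or $z\succ y$.
\end{proposition}

The example of \S\ref{s:intro} supplies the core of the proof. Since it will be needed twice, I state it abstractly.

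\begin{lemma}\label{l:alg}
Let $>$ be a transitive, irreflexive relation on a commutative semigroup. Suppose that
\begin{enumerate}
\item[(a)] if $s>t$, then $s+r>t+r$; and
\item[(b)] if $s+s'>t+t'$, then one of $s,s'$ bears $>$ to one of $t,t'$.
\end{enumerate}
Then $u>w$ implies that, for every $v$, either $u>v$ or $v>w$.
\end{lemma}

\begin{proof}
Suppose that $u>w$, but neither $u>v$ nor $v>w$. If $4v>2v+2w$, then (b) gives $2v>v+w$, and (b) again gives $v>v$ or $v>w$. So $4v\not>2v+2w$. In the same way, $2u+2v\not>4v$.

Adding $3w+4v$ to both sides of $u>w$ gives
\[
(u+3w)+4v>(2v+2w)+(2v+2w).
\]
By (b), therefore, $u+3w>2v+2w$. Adding $3u+4v$ instead gives
\[
(2u+2v)+(2u+2v)>(3u+w)+4v.
\]
By (b), therefore, $2u+2v>3u+w$. Applying (a) to these two conclusions,
\[
(u+3w)+(2u+2v)>(2v+2w)+(2u+2v)>(2v+2w)+(3u+w).
\]
The first and last terms are both $3u+2v+3w$, contradicting irreflexivity.
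\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reloc}]
We first show that comparisons survive the addition of bystanders. Suppose that $x\wb y$ and that $z$ is disjoint from both. Put $c=x\oplus z$ and $d=y\oplus z$. By Relocation, choose $c'\sim c$ and $d'\sim d$ disjoint from $x$, $y$, and $z$. Monotonicity gives
\begin{gather*}
c\sim\half c+\half c'\equiv\half x+\half(z\oplus c')\wb\half y+\half(z\oplus c')\equiv\half d+\half c'\sim\half c+\half d,\\
\half c+\half d\sim\half c+\half d'\equiv\half x+\half(z\oplus d')\wb\half y+\half(z\oplus d')\equiv\half d+\half d'\sim d.
\end{gather*}
So $x\oplus z\wb y\oplus z$, and the comparison is strict if $x\succ y$.

Now let $M$ be the set of equivalence classes of outcomes under $\sim$. Define $[x]+[y]=[x\oplus y]$, using disjoint representatives, which exist by Relocation. The choice of representatives does not matter. For if $x'\sim x$ and $y'\sim y$ are also disjoint, choose $y''\sim y$ disjoint from all four outcomes. Then
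\[
x\oplus y\sim x\oplus y''\sim x'\oplus y''\sim x'\oplus y'.
\]
So $M$ is a commutative semigroup, with identity $[\varnothing]$. The relation that $\succ$ induces on $M$ satisfies (a) by the previous paragraph, and (b) by Lemma \ref{l:half}. Lemma \ref{l:alg} gives the result.
\end{proof}

\section{Different people}
\label{s:people}

Suppose now that we have only Invariance. Copies need not be equally good, so it may seem that betterness could be confined to outcomes involving the same people. The basic principles do not allow this. They settle a version of the non-identity problem \citep{parfit}.

\begin{lemma}\label{l:nonid}
Given the basic principles and Invariance, if $x\succ y$, then $x'\succ y'$ whenever $x'$ and $y'$ are disjoint copies of $x$ and $y$ respectively.
\end{lemma}

\begin{proof}
Take a finite set $S_1$ containing both populations, and sets $S_2,S_3,S_4$ of the same size, all four disjoint. Fix bijections from $S_1$ to each, and let $x_i,y_i$ be the resulting copies of $x,y$ on $S_i$. I omit the sign $\oplus$. By Invariance, $x_i\succ y_i$ for each $i$.

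Any pair of disjoint copies of $x$ and $y$ can be permuted into any other. So if the conclusion fails, then $x_i\not\succ y_j$ whenever $i\ne j$. Suppose this is so. We have
\[
\half x_1y_2+\half y_3y_4\equiv\half x_1+\half y_2y_3y_4\succ\half y_1+\half y_2y_3y_4\equiv\half y_1y_3+\half y_2y_4.
\]
By Negative Dominance and Weak Anonymity, $x_1y_2$ is better than $y_1y_3$ or than $y_2y_4$. The second possibility is excluded by Lemma \ref{l:half}, our supposition, and Weak Anonymity. So $x_1y_2\succ y_1y_3$, and by Invariance
\begin{equation}\label{e:one}
x_3y_1\succ y_3y_4.
\end{equation}
Similarly,
\[
\half x_1x_2+\half x_3x_4\equiv\half x_1+\half x_2x_3x_4\succ\half y_1+\half x_2x_3x_4\equiv\half x_3y_1+\half x_2x_4.
\]
So $x_1x_2$ or $x_3x_4$ is better than $x_3y_1$. The second possibility is excluded as before, so $x_1x_2\succ x_3y_1$. With (\ref{e:one}), this gives $x_1x_2\succ y_3y_4$. By Lemma \ref{l:half}, one of $x_1,x_2$ is then better than one of $y_3,y_4$, contrary to our supposition.
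\end{proof}

This lets us recover most of Proposition \ref{p:reloc}.

\begin{proposition}\label{p:inv}
Given the basic principles and Invariance:
\begin{enumerate}
\item[(i)] if $x\succ y$ and $z$ is disjoint from both, then $x\succ z$ or $z\succ y$;
\item[(ii)] if $x_1\succ x_2\succ x_3\succ x_4$, then every outcome $z$ satisfies $x_1\succ z$ or $z\succ x_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Distributions form a commutative semigroup under multiset union. Write $s>t$ if some outcome with distribution $s$ is better than some outcome with distribution $t$. By Lemma \ref{l:nonid}, this holds just in case $x\succ y$ for \emph{all} disjoint $x,y$ with those distributions. So $>$ is transitive, as we see by taking three disjoint outcomes. It is irreflexive by Weak Anonymity, and it satisfies (b) by Lemma \ref{l:half}.

For (a), suppose $s>t$. Take pairwise disjoint outcomes $x,y,z,d$ with distributions $s,t,r,t+r$. Then
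\[
\half(x\oplus z)+\half d\equiv\half x+\half(z\oplus d)\succ\half y+\half(z\oplus d)\equiv\half(y\oplus z)+\half d.
\]
Since $d$ is a copy of $y\oplus z$, Negative Dominance and Weak Anonymity imply that $x\oplus z$ is better than $d$ or than $y\oplus z$. Either way, $s+r>t+r$.

Lemma \ref{l:alg} now gives (i). For (ii), take a copy $z'$ of $z$ disjoint from $x_2$ and $x_3$. By (i), $x_2\succ z'$ or $z'\succ x_3$. In the first case, let $x_2'$ be a copy of $x_2$ disjoint from $x_1$ and $z$. Lemma \ref{l:nonid} gives $x_1\succ x_2'\succ z$. The second case gives $z\succ x_4$ in the same way.
\end{proof}

So no outcome is incomparable with each of four successively better outcomes. Example C in \S\ref{s:objections} shows that ``four'' cannot be replaced by ``three''.

\section{From outcomes to lotteries}
\label{s:lotteries}

We can now prove the main result.

\begin{proposition}\label{p:main}
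Assume Anteriority, Monotonicity, Transitivity, Insensitivity, and either Relocation or Invariance. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Negative Dominance holds.
\item[(ii)] Outcomes are completely ordered.
\item[(iii)] Rational lotteries are completely ordered, by the expectation of
\[
V(x)=\sum_i\varphi_i(x(i)),
\]
where each $\varphi_i$ maps lives into a single totally ordered vector space $G$ over $\mathbb Q$, and $\varphi_i(\Omega)=0$.
\end{enumerate}
If Invariance and (i) hold, then Anonymity holds, and the $\varphi_i$ all coincide.
\end{proposition}

\begin{proof}
Assume (i). If Invariance holds, let $x$ and $x'$ be disjoint copies. Neither is better than the other. If they were incomparable, Insensitivity would give a variant of one of them, say $x$, that is better or worse than $x$ but neither better nor worse than $x'$. The variant has the same population as $x$, so it is disjoint from $x'$, and this contradicts Lemma \ref{l:nonid}. Hence $x\sim x'$. Any two copies are disjoint from some third, so Anonymity follows. Thus Relocation holds in either case.

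Suppose that $x$ and $y$ are incomparable. By Insensitivity we may assume that some $x^*$ is better or worse than $x$, but neither better nor worse than $y$. This contradicts Proposition \ref{p:reloc}, applied to $x$ and $x^*$ with $z=y$. So (ii) holds.

The semigroup $M$ from the proof of Proposition \ref{p:reloc} is now totally ordered, and addition preserves strict inequalities. It is therefore cancellative. Its group of differences is a totally ordered abelian group, and the divisible hull of that group is a totally ordered vector space $G$ over $\mathbb Q$.\footnote{For additive representations of separable orderings in ordered groups, see \citet{pivato}.} Let $V(x)$ be the image of $[x]$ in $G$. Then $V$ represents the ranking of outcomes, and $V(x\oplus y)=V(x)+V(y)$. Let $\varphi_i(l)$ be the value of the outcome assigning $l$ to $i$ and $\Omega$ to everyone else. Under Anonymity this does not depend on $i$.

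For lotteries we use the stacking argument of TLS's Proposition 4, which they adapt from \citet{thomas}. Write two rational lotteries as $L=\frac1n\sum_{j=1}^nx_j$ and $L'=\frac1n\sum_{j=1}^ny_j$. By Relocation and Monotonicity, we can make the $x_j$ pairwise disjoint without changing their values or that of $L$. Then
\[
L\equiv\tfrac1n(x_1\oplus\cdots\oplus x_n)+(1-\tfrac1n)\varnothing,
\]
and likewise for $L'$. By Monotonicity and (ii), $L\wb L'$ if and only if $\sum_jV(x_j)\ge\sum_jV(y_j)$. This proves (iii).

Plainly (iii) implies (ii). Finally, assume (ii), and suppose that no outcome of $L=\sum_j\alpha_jx_j$ is better than any outcome of $L'=\sum_k\beta_ky_k$. Then $y_k\wb x_j$ for all $j,k$. Starting from $L$, replace $x_j$ by $y_k$ on a share $\alpha_j\beta_k$ of the probability, one pair at a time. Monotonicity and Transitivity give $L'\wb L$. So (i) holds.
\end{proof}

Under these premises, then, Negative Dominance excludes every incomparability between outcomes, whatever its source. If two lives are incomparable in personal value, this cannot show up in the ranking of outcomes for even one individual against even one background.

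TLS regard the restriction to rational probabilities as a technicality, and take it to be obvious that completeness will carry over to real probabilities. But the premises need not carry it over. We can say exactly when they do.

Suppose that outcomes are ranked by $V(x)=\sum_i\varphi(x(i))$, where $\varphi(\Omega)=0$ and the values of $\varphi$ span the totally ordered rational vector space $G$. For $g,h\in G$ with $h>0$, call a real number $\rho$ the \emph{exchange rate} of $g$ against $h$ if $g>rh$ for all rational $r<\rho$, and $g<rh$ for all rational $r>\rho$.

\begin{proposition}\label{p:real}
If all exchange rates in $G$ are rational, then every extension of this ranking to lotteries that satisfies the basic principles is complete. If some exchange rate is irrational, then there is an incomplete extension that satisfies the basic principles, Stochastic Dominance, and Personal Good (with lives ranked by $\varphi$).
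\end{proposition}

\begin{proof}
Take any extension satisfying the basic principles. Let $m_L(l)$ be the expected number of people with life $l\ne\Omega$ in $L$. If $m_L=m_{L'}$, then $L\sim L'$. To see this, take a finite set $S$ containing everyone who might exist in either lottery, and replace each outcome by the uniform mixture of its images under permutations of $S$. By Monotonicity, each new lottery is equally as good as the original. Both give each member of $S$ life $l$ with probability $m_L(l)/|S|$, so Anteriority applies.

Suppose that all exchange rates are rational. Given any $L$ and $L'$, let $F$ be the finite set of lives other than $\Omega$ occurring in them, and let $H$ be the span of $\varphi(F)$. There are linear maps $\ell_1,\dots,\ell_d:H\to\mathbb Q$ such that the sign of each $g\in H$ is that of the first nonzero $\ell_j(g)$, with $g=0$ if there is none. Indeed, if $H\ne0$, let $h$ be the largest absolute value of a member of a basis of $H$, and let $\ell_1(g)$ be the exchange rate of $g$ against $h$. Then repeat the construction in the kernel of $\ell_1$, and extend the resulting maps linearly to $H$.

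For $m\in\mathbb R^F$, put $f_j(m)=\sum_lm(l)\ell_j(\varphi(l))$. Exchanging $L$ and $L'$ if necessary, assume that the first nonzero $f_j(m_L-m_{L'})$, if any, is positive. Consider the pairs $(m,m')$ whose coordinates have the same signs (positive or zero) as those of $(m_L,m_{L'})$, and for which each $f_j(m-m')$ has the same sign as $f_j(m_L-m_{L'})$. They form a relatively open subset of a subspace defined by rational equations. So $(m_L,m_{L'})$ is a convex combination, with weights $\theta_k$, of rational points of this set. Clearing denominators, these points are $(m_{x_k}/N,m_{y_k}/N)$ for a positive integer $N$ and outcomes with $x_k\wb y_k$. Hence
\[
L\sim\sum_k\tfrac{\theta_k}{N}x_k+(1-\tfrac1N)\varnothing\wb\sum_k\tfrac{\theta_k}{N}y_k+(1-\tfrac1N)\varnothing\sim L'.
\]

Now suppose that $g$ has an irrational exchange rate $\rho$ against $h$. In the real vector space $\mathbb R\otimes_{\mathbb Q}G$, let $C$ consist of $0$ and all finite sums $\sum_k\lambda_kg_k$ with $\lambda_k>0$ real and $g_k>0$ in $G$. Take expectations $\mathbb E_LV$ in this space, and put $L\wb L'$ if and only if $\mathbb E_LV-\mathbb E_{L'}V\in C$.

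Expanded in a basis of $G$, an equation between real combinations of given elements of $G$ is a linear system with rational coefficients. Its rational solutions are therefore dense in its real solutions. It follows that no nonempty sum of the above form is $0$, since no such sum with rational $\lambda_k$ is. So $C\cap-C=\{0\}$, and $\wb$ is a preorder that extends the ranking of outcomes and satisfies Anteriority and Monotonicity. Negative Dominance follows as at the end of the previous proof. Because outcomes and lives are completely ordered, a dominating lottery or personal lottery is obtained from the dominated one by moving probability weakly upward, and some of it strictly upward if the dominance is strict. So Stochastic Dominance and Personal Good hold.

The element $g-\rho h$ is a real combination of values of $\varphi$. So some positive multiple of it equals $\mathbb E_LV-\mathbb E_{L'}V$, for two lotteries in which at most one individual exists. If these were comparable, the equation $\pm(g-rh)=\sum_k\lambda_kg_k$ would, for one choice of sign and some positive $g_k$, have a solution with $r=\rho$ and all $\lambda_k>0$. (The sum may be empty.) Since $\rho$ is irrational, $r$ is not constant on the solution set. So there would be rational solutions with all $\lambda_k>0$ and with $r$ on either side of $\rho$. But $g-rh$ is positive on one side and negative on the other.
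\end{proof}

For instance, a total utilitarian can accept all of TLS's premises and still hold that the certainty of a life worth $1$ is incomparable with a $1/\sqrt2$ chance of a life worth $\sqrt2$, and otherwise of no life. To exclude this, one needs a further premise about probabilities. It would suffice to assume that incomparability survives all sufficiently small changes in the probabilities of the possible outcomes.

\section{Objections}
\label{s:objections}

\paragraph{Objection} Proposition \ref{p:main} has many premises. One might have hoped to derive completeness from Negative Dominance and Personal Good with much less help.

\paragraph{Response} That hope cannot be met.

\begin{proposition}\label{p:sharp}
For each of Monotonicity, the disjunction of Relocation and Invariance, Insensitivity, Negative Dominance, Anteriority, and Transitivity, there is a ranking with incomparable outcomes that satisfies the other five. In the first two cases it can be taken to satisfy Personal Good, and in the second also Stochastic Dominance and Weak Anonymity.
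\end{proposition}

\begin{proof}
In Examples A--C, lives other than $\Omega$ are numbers, $n(L)$ is expected population size, and $t(L)$ is expected total welfare. In A and B they are all the real numbers, with their usual order. Examples A and C rank lotteries first by $n$. For such rankings, a counterexample to Negative Dominance could only involve outcomes that all have the same size. For if no outcome of $L$ is larger than any outcome of $L'$, and $n(L)\ge n(L')$, then all these sizes are equal.

\medskip\noindent\emph{Example A: without Monotonicity.} Rank lotteries first by $n$. If $n(L)=n(L')\ne2$, rank them by $t$. If $n(L)=n(L')=2$, let $L\wb L'$ when, for every $r$, the expected number of people with welfare at least $r$ is at least as great in $L$. This satisfies Transitivity, Anonymity, and Personal Good. The incomparable outcomes are pairs like $(1,4)$ and $(2,3)$, where one of two two-person outcomes has both a higher maximum and a lower minimum. So Insensitivity holds.

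Negative Dominance is clear when all outcomes have a common size other than two. So suppose that $L\succ L'$ and all outcomes have size two. Regard the lotteries as measures on unordered pairs of lives, and subtract their common part. The remainders have equal positive mass and disjoint supports, and the defining inequalities still hold between them. Let $x$ be a pair in the first remainder containing its highest life, and $y$ a pair in the second containing its lowest life. The inequalities give $\max x\ge\max y$ and $\min x\ge\min y$. Since the pairs differ, $x\succ y$.

\medskip\noindent\emph{Example B: without impartiality.} Fix one individual, and let $e(L)$ be her probability of existing. Let $L\wb L'$ when
\[
t(L)-t(L')\ge|e(L)-e(L')|.
\]
Transitivity and Personal Good are immediate. Copies have the same total, so Weak Anonymity holds. Two outcomes are incomparable just in case she exists in exactly one and their totals differ by less than $1$, so Insensitivity holds. The sets of the form $\{x:x\wb y\}$ are exactly those of the forms $\{t-e\ge r\}$ and $\{t+e\ge r\}$. So if $L$ dominates $L'$, then both $t-e$ and $t+e$ have at least as high an expectation in $L$, and one is higher if the dominance is strict. This gives Stochastic Dominance.

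Suppose that no outcome $x$ of $L$ is better than any outcome $y$ of $L'$. We seek $\lambda\in(-1,1)$ such that $t(x)+\lambda e(x)\le t(y)+\lambda e(y)$ for all these pairs. Pairs with $e(x)=e(y)$ satisfy this automatically. A pair with $e(x)=1$ and $e(y)=0$ requires $\lambda\le t(y)-t(x)$, a bound greater than $-1$. A pair with $e(x')=0$ and $e(y')=1$ requires $\lambda\ge t(x')-t(y')$, a bound less than $1$. These bounds are compatible, since $t(x)\le t(y')$ and $t(x')\le t(y)$. So $\lambda$ exists. But $L\succ L'$ would make $t+\lambda e$ strictly greater for $L$ at every $\lambda\in(-1,1)$. Hence Negative Dominance holds.

\medskip\noindent\emph{Example C: without Insensitivity.} The lives are $\Omega,-1,0,1$. Write $l_i$ for the outcome in which $i$ alone exists, with life $l$. Put
\[
f_i(L)=t(L)-\Pr\nolimits_L(i\text{ has }1),\qquad g_i(L)=t(L)+\Pr\nolimits_L(i\text{ has }{-1}).
\]
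Let $L\sim L'$ just when $L\equiv L'$. Let $L\succ L'$ when $n(L)>n(L')$, or when $n(L)=n(L')$, $t(L)>t(L')$, and for every $i$:
\begin{itemize}
\item $f_i(L)\ge f_i(L')$, strictly if $L'$ is supported on $\{0_i,1_i\}$;
\item $g_i(L)\ge g_i(L')$, strictly if $L$ is supported on $\{0_i,(-1)_i\}$.
\end{itemize}
Transitivity, Anteriority, and Invariance are immediate. Monotonicity holds because $n,t,f_i,g_i$ are affine, and a mixture is supported on a set only if its components are. Among outcomes of equal size, the one with the higher total is better, except for the pairs $(1_i,0_i)$ and $(0_i,(-1)_i)$.

So a counterexample $L\succ L'$ to Negative Dominance must consist of one-person outcomes and include an exceptional pair. Suppose that $1_i$ is possible in $L$ and $0_i$ in $L'$; the other case is symmetric, using $g_i$. Then $L$ contains no $1_j$ with $j\ne i$, so $f_i(L)\le0$. And $L'$ contains only $0_i$ and outcomes of the form $1_j$, so $f_i(L')\ge0$, with equality only if $L'$ is supported on $\{0_i,1_i\}$. This contradicts the first condition above. So Negative Dominance holds. Yet for $j\ne i$, the outcome $0_i$ is incomparable with each member of the chain $1_i\succ0_j\succ(-1)_i$.

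\medskip\noindent\emph{The remaining cases.} Let lives other than $\Omega$ be points of $\mathbb R^2$, and rank outcomes by their totals in the coordinatewise order. This incomplete ranking satisfies Anonymity and Insensitivity. Ranking lotteries by expected total satisfies all the basic principles except Negative Dominance. Deleting the strict comparisons that violate Negative Dominance gives a ranking that satisfies all except Transitivity. Finally, let $L\wb L'$ when the two lotteries have a joint distribution under which the outcome of $L$ is surely at least as good as that of $L'$. The comparison is then strict just when the outcome of $L$ is better with positive probability, so this ranking satisfies all except Anteriority.
\end{proof}

\paragraph{Objection} A defender of incomparability might then keep Negative Dominance and Personal Good, and give up Monotonicity.

\paragraph{Response} She would have to accept that incomparability collapses when populations are doubled. Call $x^+$ a \emph{sweetening} of $x$, and $x$ a \emph{souring} of $x^+$, if they have the same population and $x^+$ is at least as good for all its members and better for some. Given outcomes $x,y$, let $\sigma$ be a permutation that swaps a finite set containing both populations with a disjoint set. For an outcome $o$ whose population lies in the first set, write $D(o)=o\oplus\sigma o$.

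\begin{proposition}\label{p:double}
Given Negative Dominance, Personal Good, Transitivity, and Invariance, either $D(x^+)\succ D(y^-)$ for all sweetenings $x^+$ of $x$ and sourings $y^-$ of $y$, or the same holds with $x$ and $y$ exchanged.
\end{proposition}

\begin{proof}
Let $z=x\oplus\sigma y$, so that $\half D(x)+\half D(y)\equiv\half z+\half\sigma z$. Doubled outcomes are fixed by $\sigma$, so they compare with $\sigma z$ as they do with $z$. Sweeten or sour one outcome of the first lottery. Personal Good and Negative Dominance show that:
\begin{itemize}
\item unless $D(y)\succ z$, every $D(x^+)$ is better than $z$;
\item unless $z\succ D(x)$, every $D(y^-)$ is worse than $z$;
\end{itemize}
and likewise with $x$ and $y$ exchanged. If neither $D(y)\succ z$ nor $z\succ D(x)$, then always $D(x^+)\succ z\succ D(y^-)$. If $D(y)\succ z$, then $D(y^+)\succ D(y)\succ z$; and since $z\not\succ D(y)$, also $z\succ D(x^-)$. If $z\succ D(x)$, then $z\succ D(x^-)$; and since $D(x)\not\succ z$, also $D(y^+)\succ z$.
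\end{proof}

So between doubled outcomes, the slightest sweetening of one side and souring of the other is decisive in at least one direction. If doubling never changes a comparison, as on the view that combines totals and averages, the same is true of all outcomes. Example A escapes only because it treats $(1,4)$ and $(2,3)$ differently from their doubles.

\paragraph{Objection} She might instead give up impartiality, as in Example B.

\paragraph{Response} That example makes all incomparability depend on one person. Something similar is unavoidable for anyone who accepts \emph{Independence}, the strengthening of Monotonicity which says that, for $0<\alpha\le1$, $L\wb L'$ if and only if $\alpha L+(1-\alpha)L''\wb\alpha L'+(1-\alpha)L''$.

\begin{proposition}\label{p:finite}
Given the basic principles and Independence, there is a finite set $S$ of individuals such that, for any outcomes $x,y,z$ that agree on $S$, if $x\succ y$ then $x\succ z$ or $z\succ y$.
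\end{proposition}

\begin{proof}
Represent each lottery by the vector of its personal lotteries, and let $K$ consist of the positive multiples of differences $L-L'$ with $L\succ L'$. By Independence, Anteriority, and Transitivity, $K$ is closed under addition. Moreover, $L-L'\in K$ implies $L\succ L'$. For if $L-L'=c(N-N')$ with $c>0$ and $N\succ N'$, then
\[
\frac{L+cN'}{1+c}\equiv\frac{L'+cN}{1+c}\succ\frac{L'+cN'}{1+c},
\]
and Independence cancels $N'$.

Call $(u,v,w)$ \emph{wide} if $u\succ w$, $u\not\succ v$, and $v\not\succ w$. If there is no wide triple, let $S$ be empty. Otherwise fix one, and let $S$ be the union of its populations. Suppose that $(u',v',w')$ is a wide triple whose members agree on $S$. Write $(u,w')$ for the outcome agreeing with $u$ on $S$ and with $w'$ elsewhere, and so on. Then
\[
\half(u,w')+\half(v,v')\succ\half(w,v')+\half(v,w'),
\]
since the difference is $\half(u-w)$. Three of the four differences between an outcome on the left and one on the right are $u-v$, $v-w$, and $v'-w'$, none of which is in $K$. By Negative Dominance the fourth, $(u-w)+(w'-v')$, is in $K$. Symmetrically, $(u'-w')+(w-v)\in K$. Adding these gives $(u-v)+(u'-v')\in K$. So $\half(u,v')+\half(v,u')\succ(v,v')$. Negative Dominance now gives $u\succ v$ or $u'\succ v'$, a contradiction.
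\end{proof}

\section{Conclusion}
\label{s:conclusion}

The dominance argument does not need incomparability to be strong. For finite populations, given the other premises, Negative Dominance is equivalent to the completeness of the ranking of outcomes, and to the ranking of rational lotteries by expected total value. Each premise is needed, and the step to real probabilities is automatic only when all exchange rates are rational. These results do not show that Negative Dominance or Personal Good is true. But they show that someone who accepts both, along with transitivity, monotonicity, and impartiality, cannot preserve incomparability of the familiar kind by making it depend on context or on who exists.

\end{document}
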